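\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The provability logics of numerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\KD}{\mathbf{KD}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\FGL}{\mathbf{GL}\otimes\mathbf{GL}}
\newcommand{\GLK}{\mathbf{GL}\otimes\mathbf{K}}
\newcommand{\ILP}{\mathbf{IL}^-(\mathbf{P})}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Rfn}{\mathrm{Rfn}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Ag}{\mathrm{Ag}}
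\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}[1]{\overline{#1}}

\begin{document}
\maketitle

\begin{abstract}
We determine the scope of the uniform arithmetical completeness theorem that Iwata, Kurahashi and Okawa proved for the weak interpretability logic with persistence.
Firstly, we show that a normal polymodal logic satisfies this theorem for all theories if and only if it is consistent and recursively enumerable, and fixed point equations together with L\"ob's rule are conservative over it. Moreover, $\Pi_1$ numerations suffice.
Secondly, for numerations of a theory in itself, we prove the same characterization with L\"ob's rule omitted.
Finally, we deduce that the fusions $\GLK$ and $\FGL$ are arithmetically complete, which answers a problem of those authors, and that $\KD$ is the provability logic of a $\Sigma_2$ numeration of Peano Arithmetic.
\end{abstract}

\section{Introduction}

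The modal behavior of a provability predicate depends on the formula that describes the axioms of the theory.
Feferman~\cite{Fef60} associated a provability predicate $\PR_\tau(x)$ with each such formula $\tau(u)$, called a numeration.
For the usual numeration of Peano Arithmetic $\PA$, the resulting modal logic is $\GL$ by Solovay's theorem~\cite{Sol76}.
Other numerations give other logics.
Shavrukov~\cite{Sha94} obtained a proper extension of $\KD=\K+\neg\Box\bot$, and Kurahashi~\cite{Kur18a,Kur18b} obtained $\K$ and Sacchetti's logics $\K+(\Box(\Box^nq\to q)\to\Box q)$ from $\Sigma_2$ numerations.
Kurahashi also asked whether $\KD$ itself arises from a $\Sigma_2$ numeration, and later realized it by a Rosser predicate instead~\cite{Kur20}.
Surveys of the subject are given in~\cite{Che21,KK25}.

Iwata, Kurahashi and Okawa~\cite{IKO} used pairs of numerations to interpret $\ILP$, the weak interpretability logic with the persistence principle.
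They proved that for every consistent recursively enumerable (r.e.) extension $T$ of $\PA$, one pair of $\Sigma_2$ numerations and one arithmetical interpretation capture exactly $\ILP$ (\cite[Theorem 5.3]{IKO}).
Their semantics factors through an embedding of $\ILP$ into the fusions $\GLK$ and $\FGL$, and they asked whether these fusions are themselves arithmetically complete (\cite[Problem 6.1]{IKO}).
More recently, Kogure and Kurahashi~\cite{KK26} embedded every conversely well-founded finite Kripke model of quantified modal logic into arithmetic by means of a $\Sigma_2$ numeration.

The constructions in~\cite{Kur18a,Kur18b,IKO,KK26} adapt Solovay's method.
It controls the sentences that describe a given Kripke model, and soundness under all other interpretations has to be checked for each logic separately.
We give a construction that enforces soundness for arbitrary axioms.
It shows that one modal condition decides which logics satisfy the uniform arithmetical completeness theorem.

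In Section~\ref{Sec_Diag}, we introduce this condition.
A logic is \textit{diagonal} if adding fixed point equations for new variables yields no new theorems in the old variables.
It is \textit{L\"ob-diagonal} if this remains so when L\"ob's rule may also be used.
In Section~\ref{Sec_Num}, we state the two main theorems and prove their necessity parts.
Section~\ref{Sec_State} contains the tools common to their sufficiency parts.

In Section~\ref{Sec_PA}, we treat numerations in $\PA$, which is the setting of~\cite{IKO}.
We prove that the logics satisfying the uniform arithmetical completeness theorem for all $T$ are exactly the consistent r.e.\ L\"ob-diagonal logics, and that $\Pi_1$ numerations suffice (Theorem~\ref{MainPA}).
In Section~\ref{Sec_T}, we treat numerations of $T$ in $T$.
For each $T$, the corresponding logics are exactly the consistent r.e.\ diagonal logics (Theorem~\ref{MainT}).

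In Section~\ref{Sec_App}, we answer both parts of~\cite[Problem 6.1]{IKO} affirmatively.
We also characterize the extensions of $\ILP$ that satisfy~\cite[Theorem 5.3]{IKO}, and lower $\Sigma_2$ to $\Pi_1$ in that theorem.
Lastly, we settle the question on $\KD$.
The answer is positive for $\PA$, and for every $T$ numerated in itself, but negative for some $T$ numerated in $\PA$.

Several of our ingredients are old.
Making a sentence true as soon as it is refuted is the idea behind flexible formulas and the Pour-El--Kripke theorem~\cite{Kri62,PK67}.
Testing a $\Pi_1$ condition before doing so is familiar from partially conservative sentences (see~\cite{Lin03}).
Giving priority to refutations in weaker fragments is used in Berarducci's completeness proof for $\mathbf{ILM}$~\cite{Ber90} and in Woodin's universal algorithm (see~\cite{BE17}).
The combination of $\K$, fixed points and L\"ob's rule was studied by Visser~\cite{Vis21}.

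\section{Diagonal logics}\label{Sec_Diag}

In this section, we define the two conservativity conditions and give examples.

Fix $r\geq1$.
Modal formulas are built from variables $q_0,q_1,\ldots$ by $\bot$, $\to$ and $[0],\ldots,[r-1]$.
We write $\Box A$ for $\bigwedge_{k<r}[k]A$.
A \textit{logic} is a set of formulas that contains the tautologies and the formulas $[k](A\to B)\to([k]A\to[k]B)$, and is closed under Modus Ponens, Necessitation for each $[k]$, and substitution.
\textit{L\"ob's rule} infers $A$ from $\Box A\to A$.

A variable is \textit{modalized} in $A$ if it occurs in $A$ only under modal operators, and $A$ is \textit{fully modalized} if every variable is modalized in it.
A \textit{system} is a finite set $E=\{p_i\leftrightarrow B_i\mid i<n\}$, where the $p_i$ are distinct variables, called its \textit{unknowns}, and each $p_i$ is modalized in each $B_j$.
For a logic $L$, let $L[E]$ be the closure of $L\cup E$ under Modus Ponens and Necessitation.
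Let $L[E]^+$ be its closure under these rules and L\"ob's rule.
Substitution is not allowed in either case.

\begin{defn}
A logic $L$ is \textit{diagonal} if for every system $E$, each member of $L[E]$ that contains no unknown of $E$ belongs to $L$.
It is \textit{L\"ob-diagonal} if the same holds for $L[E]^+$.
\end{defn}

Every L\"ob-diagonal logic is diagonal and closed under L\"ob's rule.
If $X$ is $L[E]$ or $L[E]^+$, the maximal consistent sets containing $X$ form a Kripke model in the usual way.
The formulas true at all points of this \textit{canonical model} are exactly the members of $X$.

\begin{lem}\label{Modalized}
Let $L$ be a diagonal logic.
\begin{enumerate}
\item Every member of $L$ is a tautological consequence of fully modalized members of $L$.
\item If $L$ is consistent and L\"ob-diagonal, then every fully modalized $A\in L$ becomes true when all its maximal subformulas of the form $[k]B$ are made true.
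\end{enumerate}
\end{lem}

\begin{proof}
1. Let $A(\vec q\,)\in L$.
For a tuple $\vec\varepsilon$ of constants $\top,\bot$, let $A_\varepsilon(\vec q\,)$ be obtained by replacing the occurrences of each $q_i$ outside modal operators by $\varepsilon_i$.
These fully modalized formulas together tautologically imply $A$.
Fix $\vec\varepsilon$, take new variables $\vec p$, and let $E$ consist of the formulas
\[
p_i\leftrightarrow\bigl((A_\varepsilon(\vec p\,)\land q_i)\lor(\neg A_\varepsilon(\vec p\,)\land\varepsilon_i)\bigr).
\]
In $L[E]$, the formula $\neg A_\varepsilon(\vec p\,)$ implies every $p_i\leftrightarrow\varepsilon_i$, and hence $\neg A(\vec p\,)$.
Since $A(\vec p\,)\in L$, we get $A_\varepsilon(\vec p\,)\in L[E]$.
So $L[E]$ contains every $p_i\leftrightarrow q_i$, and therefore $A_\varepsilon(\vec q\,)$.
As $L$ is diagonal, $A_\varepsilon(\vec q\,)\in L$.

2. Otherwise $\Box\bot\to\neg A$ belongs to every logic.
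Then $\Box\bot\to\bot$ is in $L$, and L\"ob's rule gives $\bot\in L$.
\end{proof}

\begin{prop}\label{Frames}
Let $L$ be the logic of a class of Kripke frames $(W,R_0,\ldots,R_{r-1})$, and write $R=\bigcup_{k<r}R_k$.
\begin{enumerate}
\item If $R$ is conversely well-founded in every frame of the class, then $L$ is L\"ob-diagonal.
\item If in every frame of the class $R$ has no cycles and each point has finitely many $R$-successors, then $L$ is diagonal.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be a system, and let $C\notin L$ contain no unknown of $E$.
Take a countermodel of $C$ on a frame of the class.
We change the values of the unknowns so that $E$ is true everywhere.
The truth value of $B_i$ at $x$ depends on the unknowns only at points reachable from $x$ in one or more steps.
In case 1, we can therefore define the new values by recursion.

In case 2, let $Y\subseteq W$ be finite.
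The transitive closure of $R$ is a strict partial order on $Y$.
So the same recursion satisfies the equations at all points of $Y$, after the values outside $Y$ have been fixed arbitrarily.
Each equation at each point involves only finitely many values, so propositional compactness gives a solution on $W$.

The set of formulas true everywhere in the new model contains $L\cup E$ and omits $C$.
It is closed under Modus Ponens and Necessitation, and in case 1 also under L\"ob's rule.
\end{proof}

The fusion $L_0\otimes\cdots\otimes L_{r-1}$ of unimodal logics is the least logic containing each $L_k$ written with $[k]$.

\begin{fact}[{\cite{KW91}; see also \cite[Theorem 3]{Kuru07}}]\label{Fusion}
If each $L_k$ is $\K$, $\GL$ or $\KD$, then $L_0\otimes\cdots\otimes L_{r-1}$ is the logic of the finite frames in which each $(W,R_k)$ is a frame for $L_k$.
\end{fact}

The next proof counts levels in a way similar to~\cite[Theorem 5.6]{IKO}.

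\begin{prop}\label{FusDiag}
Every fusion of copies of $\K$, $\GL$ and $\KD$ is diagonal.
Every fusion of copies of $\K$ and $\GL$ is L\"ob-diagonal.
\end{prop}

\begin{proof}
Let $L$ be the fusion and $I=\{k\mid L_k=\GL\}$.
Let $C\notin L$ be false at a point $x_0$ of a finite model given by Fact~\ref{Fusion}.
On $W\times\omega\times\{0,\ldots,r-1\}$, let $(x,n,j)\mathrel{R_k'}(y,n',j')$ hold if $xR_ky$, $j'=k$, and
\[
n'=\begin{cases}n&\text{if }k=j\in I,\\ n+1&\text{otherwise.}\end{cases}
\]
For $k\in I$, the relation $R'_k$ is transitive and conversely well-founded.
If $R_k$ is serial, so is $R_k'$.
Hence we have a frame for $L$, in which each point has finitely many successors.
It has no cycles: along a cycle $n$ would be constant, so all steps would use a single $R_k$ with $k\in I$.
The first projection is a bounded morphism, so $C$ is false at $(x_0,0,0)$ under the induced valuation.
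Thus Proposition~\ref{Frames}.2 applies.

If no $L_k$ is $\KD$, keep only the points with $n\leq d$, where $d$ is the modal depth of $C$.
This is a finite frame for $L$ without cycles.
It contains every point reachable from $(x_0,0,0)$ in at most $d$ steps, so it still refutes $C$.
Thus Proposition~\ref{Frames}.1 applies.
\end{proof}

\section{Numerations and the main theorems}\label{Sec_Num}

In this section, we fix the arithmetical setting, state the main theorems, and show that their conditions are necessary.

The letter $T$ ranges over consistent r.e.\ sets of arithmetical sentences that prove $\PA$, and $U$ stands for either $\PA$ or $T$.
We identify syntactic objects with their G\"odel numbers, and understand the classes $\Sigma_n$ and $\Pi_n$ up to equivalence in $\PA$.
Fix a primitive recursive sequence $T_0\subseteq T_1\subseteq\cdots$ of finite sets with union $T$, provably increasing in $\PA$, such that $T_0$ proves Robinson's arithmetic $\mathrm{Q}$.
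Let $t_\ell$ be the conjunction of $T_\ell$.

For a formula $\tau(u)$, let $\PR_\tau(x)$ be the natural formula expressing provability from the sentences that satisfy $\tau$.
Let $\PR_\varnothing(x)$ express provability in predicate logic.
We write $\Con(\varphi)$ for $\neg\PR_\varnothing(\gn{\neg\varphi})$, and $\Con_T$ for the sentence saying that every $t_y$ is consistent.
The scheme $\Rfn(\PA)$ consists of the sentences $\PR_\PA(\gn\varphi)\to\varphi$, where $\PR_\PA$ is the usual provability predicate of $\PA$.

\begin{fact}[see \cite{Fef60,HP93,Lin03}]\label{Basic}
Let $\varphi,\psi$ be sentences, and suppose $U\vdash\tau(\num n)$ for all $n\in T$.
\begin{enumerate}
\item If $T\vdash\varphi$, then $U\vdash\PR_\tau(\gn\varphi)$.
\item $\PA\vdash\PR_\tau(\gn{\varphi\to\psi})\to(\PR_\tau(\gn\varphi)\to\PR_\tau(\gn\psi))$.
\item If $\varphi$ is $\Sigma_1$, then $U\vdash\varphi\to\PR_\tau(\gn\varphi)$.
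\item For each formula $\eta(x)$, $\PA\vdash\forall x\,(\PR_\varnothing(\gn{\eta(\dot x)})\to\eta(x))$.
\item $T+\neg\Con_T$ is consistent, and every $\Pi_1$ sentence provable in it is provable in $T$.
\end{enumerate}
\end{fact}

A formula $\tau(u)$ is a \textit{numeration of $T$ in $U$} if for all $n$, we have $n\in T$ if and only if $U\vdash\tau(\num n)$.
The numerations of~\cite{IKO} are those in $\PA$.
A numeration satisfies the \textit{L\"ob condition} if $\PA\vdash\PR_\tau(\gn\varphi)\to\PR_\tau(\gn{\PR_\tau(\gn\varphi)})$ for all $\varphi$.

An \textit{interpretation} is a map $f$ from variables to sentences.
For a tuple $\vec\tau=(\tau_0,\ldots,\tau_{r-1})$, we extend $f$ to a map $f_{\vec\tau}$ on modal formulas.
It sends $\bot$ to $0=1$, commutes with $\to$, and sends $[k]A$ to $\PR_{\tau_k}(\gn{f_{\vec\tau}(A)})$.
Let $\PL_{\vec\tau}(T)$ be the set of formulas $A$ such that $T\vdash f_{\vec\tau}(A)$ for all $f$.

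\begin{defn}
A tuple $\vec\tau$ \textit{uniformly realizes} a set $L$ of formulas \textit{over $U$} if there is a computable interpretation $f^*$ such that for every $A$,
\[
A\in L\iff U\vdash f_{\vec\tau}(A)\text{ for all }f\iff T\vdash f^*_{\vec\tau}(A).
\]
\end{defn}

In this case $L=\PL_{\vec\tau}(T)$, and $L$ is r.e.
A tuple that uniformly realizes $L$ over $\PA$ also does so over $T$.

\begin{thm}[Uniform arithmetical completeness for numerations in $\PA$]\label{MainPA}
For any set $L$ of modal formulas, the following are equivalent:
\begin{enumerate}
\item $L$ is a consistent r.e.\ L\"ob-diagonal logic.
\item For every $T$, some tuple of $\Pi_1$ numerations of $T$ in $\PA$ uniformly realizes $L$ over $\PA$.
\item For some $T$ that proves $\Rfn(\PA)$, some tuple of numerations of $T$ in $\PA$ uniformly realizes $L$ over $T$.
\end{enumerate}
\end{thm}

\begin{thm}[Uniform arithmetical completeness for numerations in $T$]\label{MainT}
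For any $T$ and any set $L$ of modal formulas, the following are equivalent:
\begin{enumerate}
\item $L$ is a consistent r.e.\ diagonal logic.
\item Some tuple of $\Sigma_2$ numerations of $T$ in $T$ uniformly realizes $L$ over $T$.
\item Some tuple of numerations of $T$ in $T$ uniformly realizes $L$ over $T$.
\end{enumerate}
\end{thm}

In both theorems, $(2\Rightarrow3)$ is immediate, and $(3\Rightarrow1)$ follows from the next proposition.

\begin{prop}\label{Nec}
Let $\vec\tau$ be a tuple of numerations of $T$ in $U$.
Then $\PL_{\vec\tau}(T)$ is a consistent diagonal logic.
If $U=\PA$ and $T$ proves $\Rfn(\PA)$, then it is L\"ob-diagonal.
\end{prop}

\begin{proof}
By Fact~\ref{Basic}, $L=\PL_{\vec\tau}(T)$ is a consistent logic.
Let $E=\{p_i\leftrightarrow B_i\mid i<n\}$ be a system and $f$ an interpretation.
The unknowns are modalized in each $B_i$, so their values enter the translation of $B_i$ only through G\"odel numbers.
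The simultaneous Fixed Point Lemma therefore gives an interpretation $g$ that agrees with $f$ outside the unknowns and satisfies $\PA\vdash g(p_i)\leftrightarrow g_{\vec\tau}(B_i)$ for all $i$.
The set $X=\{A\mid T\vdash g_{\vec\tau}(A)\}$ contains $L[E]$.
If $C\in L[E]$ contains no unknown, then $g_{\vec\tau}(C)$ is $f_{\vec\tau}(C)$, so $T\vdash f_{\vec\tau}(C)$.
Since $f$ was arbitrary, $C\in L$.

For the second assertion, it suffices to show that $X$ is closed under L\"ob's rule.
Suppose that $T$ proves $\bigwedge_k\PR_{\tau_k}(\gn\varphi)\to\varphi$, and take $\ell$ such that $t_\ell$ proves it.
Let $\psi$ be $t_\ell\land\neg\varphi$, and let $\kappa$ be the usual consistency statement of $\PA+\psi$.
By $\Rfn(\PA)$, we have $T\vdash\neg\kappa\to\neg\psi$, and so $T\vdash\neg\kappa\to\varphi$.
Since $\neg\kappa$ is $\Sigma_1$ and $U=\PA$, Fact~\ref{Basic}.1--3 gives $\PA\vdash\neg\kappa\to\bigwedge_k\PR_{\tau_k}(\gn\varphi)$.
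Hence $\PA+\psi\vdash\kappa$.
By the second incompleteness theorem, $\PA\vdash\neg\psi$, and so $T\vdash\varphi$.
\end{proof}

\section{States}\label{Sec_State}

In this section, we prepare the proofs of the implications $(1\Rightarrow2)$.
It consists of three subsections.
The first builds provability predicates from finite tables of truth values, which we call states.
The second connects states with systems of fixed point equations.
The third turns the predicates into numerations.
We fix $T$ and a consistent r.e.\ diagonal logic $L$.

\subsection{Provability predicates defined by states}

Let $\Phi_m$ be the set of sentences whose G\"odel numbers are less than $m$.
We assume that $\to$ is a primitive connective of arithmetic, and that the G\"odel number of an expression exceeds those of its proper parts.
A \textit{state} of \textit{length} $|s|=m$ is a function
\[
s\colon(\{0,\ldots,r-1\}\times\Phi_m)\cup(\{r\}\times\{0,\ldots,m-1\})\to\{0,1\}.
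\]
For $k<r$, the value $s(k,\varphi)$ prescribes whether $\varphi$ is provable in the $k$-th sense.
The values $s(r,i)$ will interpret the variables.

In Sections~\ref{Sec_PA} and~\ref{Sec_T}, we shall define a $\Sigma_2$ formula $\Act(x,y)$.
We read $\Act(s,\ell)$ as ``the pair $(s,\ell)$ is \textit{active}'', and call $\ell$ the \textit{level} of the pair.
Given this formula, define for $k<r$
\begin{align*}
\alpha_k(u)&:\equiv\exists x\exists y\,\bigl(\Act(x,y)\land(u\in T_y\lor x(k,u)=1)\bigr),\\
P_k(v)&:\equiv\PR_{\alpha_k}(v),\\
P_r(v)&:\equiv\exists x\exists y\,\bigl(\Act(x,y)\land x(r,v)=1\bigr).
\end{align*}
By adding vacuous quantifiers, we arrange that the sentences $P_k(\num n)$, for $k\leq r$ and $n\in\omega$, are pairwise distinct and begin with a quantifier.
For an interpretation $g$, we write $g(A)$ without a subscript for the translation in which $[k]$ is read as $P_k$.
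Let $f^*$ be the interpretation with $f^*(q_i)\equiv P_r(\num i)$.

The following formula says that the predicates agree with the state $x$:
\[
\Ag(x):\equiv\bigwedge_{k\leq r}\forall v\,\bigl((x(k,v)=1\to P_k(v))\land(x(k,v)=0\to\neg P_k(v))\bigr).
\]
The two antecedents are written as $\Sigma_1$ formulas.
Hence $t_0\land\Ag(\num s)$ proves $P_k(\num n)$ if $s(k,n)=1$, and refutes it if $s(k,n)=0$.

Let $(A_j,g_j)_{j\in\omega}$ be a primitive recursive enumeration of all pairs in which $A_j$ is a fully modalized member of $L$ and $g_j$ maps the variables of $A_j$ to sentences.
A pair $(A,g)$ \textit{fits} $m$ if $g(B)\in\Phi_m$ for all subformulas $B$ of $A$.
Suppose that $A$ is fully modalized and $(A,g)$ fits $|s|$.
We say that $s$ \textit{verifies} $(A,g)$ if $A$ becomes true when each maximal subformula of the form $[k]B$ is given the value $s(k,g(B))$.

\begin{defn}
Let $s$ be a state.
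\begin{enumerate}
\item $s$ is \textit{$\ell$-admissible} if it verifies every pair $(A_j,g_j)$ with $j<\ell$ that fits $|s|$.
\item $s$ is \textit{$\ell$-consistent} if for all $k<r$ and $\varphi$ with $s(k,\varphi)=0$, the set $T_\ell\cup\{\psi\mid s(k,\psi)=1\}\cup\{\neg\varphi\}$ is consistent.
\item $s$ is \textit{$\ell$-good} if $\ell\leq|s|$ and $s$ is $\ell$-admissible and $\ell$-consistent.
\item The pair $(s,\ell)$ is \textit{challenged} if $s$ is $\ell$-good and $t_{\ell+1}\to\neg\Ag(\num s)$ is provable in predicate logic.
\end{enumerate}
\end{defn}

Admissibility is primitive recursive, goodness is $\Pi_1$, and being challenged is a conjunction of a $\Pi_1$ and a $\Sigma_1$ condition.
These notions depend on $\Act$ only through its G\"odel number.
By the Fixed Point Lemma, we may therefore use them in the definition of $\Act$.
Provably in $\PA$, if $s$ is $\ell$-good, $s'\subseteq s$ is a state and $\ell'\leq\min(\ell,|s'|)$, then $s'$ is $\ell'$-good.

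We call $\Act$ \textit{regular} if $\PA$ proves the following two statements.
\begin{itemize}
\item If $(s,\ell)$ is active, then $s$ is an $\ell$-good state.
\item Any two active pairs are comparable, where $(s,\ell)\leq(s',\ell')$ means $s\subseteq s'$ and $\ell\leq\ell'$.
\end{itemize}
We call $\Act$ \textit{unbounded in $U$} if for each $m\in\omega$, $U$ proves that some active pair has level at least $m$.

\begin{lem}\label{Regular}
Suppose that $\Act$ is regular.
\begin{enumerate}
\item $\PA\vdash\forall x\forall y\,(\Act(x,y)\to\Ag(x))$.
\item For each $\ell\in\omega$, $T$ proves that no active pair of level $\ell$ is challenged.
\item If $\Act$ is unbounded in $U$, then $U\vdash\alpha_k(\num n)$ for all $n\in T$, and $U\vdash f(A)$ for all $A\in L$ and all $f$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Reason in $\PA$, and let $(s,\ell)$ be active.
Agreement for $k=r$ follows from comparability.
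Let $k<r$ and $\varphi\in\Phi_{|s|}$.
If $s(k,\varphi)=1$, then $\alpha_k(\varphi)$ holds, and hence $P_k(\varphi)$.
Conversely, a proof witnessing $P_k(\varphi)$ uses finitely many axioms.
By comparability, they all lie in $T_{\ell'}\cup\{\psi\mid s'(k,\psi)=1\}$ for a single active pair $(s',\ell')\geq(s,\ell)$.
Since $s'$ is $\ell'$-consistent, $s(k,\varphi)=s'(k,\varphi)=1$.

2. We have $T\vdash t_{\ell+1}$.
So by Fact~\ref{Basic}.4, $T$ proves that $\neg\Ag(s)$ holds whenever $(s,\ell)$ is challenged.
Now use clause 1.

3. The first assertion is clear.
For the second, we may assume by Lemma~\ref{Modalized}.1 that $A$ is fully modalized.
Take $j$ such that $A_j=A$ and $g_j$ is a restriction of $f$, and take $m>j$ such that $(A_j,g_j)$ fits $m$.
In $U$, there is an active pair $(s,\ell)$ with $|s|\geq\ell\geq m$.
Then $s$ verifies $(A_j,g_j)$, and $\Ag(s)$ holds.
Hence $f(A)$ holds.
\end{proof}

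\subsection{States and fixed point equations}

A \textit{type} of length $m$ is a function $\theta\colon\Phi_m\to\{0,1\}$.
Let $\widehat\theta$ be the conjunction of the sentences $\varphi$ with $\theta(\varphi)=1$ and the sentences $\neg\varphi$ with $\theta(\varphi)=0$.
Let $s$ be a state of the same length.
\begin{itemize}
\item $\theta$ \textit{matches} $s$ if it respects the truth table of $\to$, and $\theta(0=1)=0$ and $\theta(P_k(\num n))=s(k,n)$ hold whenever the terms involved are defined.
\item A set $\Theta$ of types \textit{supports} $s$ if for all $k<r$ and $\varphi$ with $s(k,\varphi)=0$, some $\theta\in\Theta$ satisfies $\theta(\varphi)=0$ and $\theta(\psi)=1$ for all $\psi$ with $s(k,\psi)=1$.
\end{itemize}
Every state has a matching type, because the sentences $P_k(\num n)$ are distinct propositional atoms.

The following observations are immediate from the definitions.
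Here $M$ is a model of $\PA$, and all sentences, states, types and levels are standard.
\begin{description}
\item[(O1)] If $M\models\Con(\varphi)$, then for each $m$ there is a type $\theta$ of length $m$ with $M\models\Con(\varphi\land\widehat\theta)$. In particular, $\varphi\land\widehat\theta$ is really consistent.
\item[(O2)] If $t_0\land\Ag(\num s)\land\widehat\theta$ is consistent, then $\theta$ matches $s$.
\item[(O3)] If $\Theta$ supports $s$ and $M\models\Con(t_\ell\land\widehat\theta)$ for all $\theta\in\Theta$, then $s$ is $\ell$-consistent in $M$.
\end{description}

We say that a formula $C$ \textit{fits} $m$ if its variables are among $q_0,\ldots,q_{m-1}$ and $(C,f^*)$ fits $m$.
Every formula fits all sufficiently large $m$.

Fix $m$, and choose distinct variables $p_\varphi$ for $\varphi\in\Phi_m$, different from $q_0,\ldots,q_{m-1}$.
For a state $s$ of length $m$, let $D_s$ be the conjunction of the formulas $\pm[k]p_\varphi$ ($k<r$, $\varphi\in\Phi_m$) and $\pm q_i$ ($i<m$).
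A conjunct is negated exactly when the corresponding value $s(k,\varphi)$ or $s(r,i)$ is $0$.
For a map $h$ from the states of length $m$ to the types of length $m$, let
\[
E_h=\Bigl\{\,p_\varphi\leftrightarrow\bigvee\{D_s\mid h(s)(\varphi)=1\}\Bigm|\varphi\in\Phi_m\Bigr\}.
\]
This is a system with unknowns $p_\varphi$.
In a Kripke model, each point $w$ satisfies $D_s$ for exactly one $s$.
We denote this state by $s_w$, and put $\theta_w=h(s_w)$.

\begin{lem}\label{Solve}
Suppose that $L\cup E_h$ is true at all points of a Kripke model.
\begin{enumerate}
\item Each $s_w$ is supported by $\{\theta_v\mid wR_kv\text{ for some }k\}$.
\item Suppose that $\theta_v$ matches $s_v$ for all $v$.
Then each $s_w$ is $\ell$-admissible for all $\ell$.
Moreover, if $C$ fits $m$, then $w\Vdash C$ if and only if $\theta_w(f^*(C))=1$.
\end{enumerate}
\end{lem}

\begin{proof}
By $E_h$, we have $w\Vdash p_\varphi$ if and only if $\theta_w(\varphi)=1$.

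1. If $s_w(k,\varphi)=0$, then $p_\varphi$ is false at some $R_k$-successor $v$ of $w$.
Every $p_\psi$ with $s_w(k,\psi)=1$ is true at $v$.
So $\theta_v$ is as required.

2. Let $(A,g)$ fit $m$.
For a subformula $B$ of $A$, let $B^g$ be the result of substituting $p_{g(q)}$ for each variable $q$.
We show by induction on $B$ that for all $w$,
\[
w\Vdash B^g\iff\theta_w(g(B))=1.
\]
The case of a variable was noted above, and the Boolean cases follow from matching.
In the modal case, the induction hypothesis and matching give
\[
w\Vdash[k]B^g\iff w\Vdash[k]p_{g(B)}\iff s_w(k,g(B))=1\iff\theta_w(g([k]B))=1.
\]
If $A\in L$ is fully modalized, then $A^g\in L$ is true at $w$.
By the last display, this says that $s_w$ verifies $(A,g)$.

Finally, let $C$ fit $m$.
For each variable $q_i$ of $C$,
\[
w\Vdash q_i\iff s_w(r,i)=1\iff\theta_w(f^*(q_i))=1\iff w\Vdash p_{f^*(q_i)}.
\]
So $C$ and $C^{f^*}$ are true at the same points, and the first display applies.
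\end{proof}

\subsection{Passing to numerations}

The formulas $\alpha_k$ may provably hold of sentences outside $T$.
We repair this by Craig's padding trick and a Rosser-style argument in the manner of~\cite{EF60}.

\begin{lem}\label{Normalize}
Let $\Gamma$ be $\Pi_1$ or $\Sigma_2$, and let $\alpha(u)$ be a $\Sigma_2$ formula which, provably in $\PA$, holds only of sentences.
Suppose that $\rho(u)$ is a $\Gamma$ formula such that $\PA\vdash\forall u\,(\rho(u)\to\alpha(u))$ and $U\vdash\rho(\num n)$ for all $n\in T$.
Then there is a $\Gamma$ numeration $\tau$ of $T$ in $U$ such that $\PA\vdash\forall x\,(\PR_\tau(x)\leftrightarrow\PR_\alpha(x))$.
\end{lem}

\begin{proof}
Write $\alpha(v)$ as $\exists y\,\pi(v,y)$ with $\pi\in\Pi_1$.
Let $\beta(u)$ say that either $\rho(u)$ holds, or $u$ is $\varphi\land(\num z=\num z)$ for some $\varphi,z\leq u$ with $\exists y\leq z\,\pi(\varphi,y)$.
Then $\beta$ is $\Gamma$.
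Provably in $\PA$, each member of $\beta$ is logically equivalent to a member of $\alpha$, and each member of $\alpha$ to at least two members of $\beta$.

Fix a primitive recursive single-conclusion proof predicate for $U$.
By the Fixed Point Lemma, let $\tau(u)$ be equivalent to $\beta(u)\land\neg\gamma(u)$, where $\gamma$ is defined as follows.
Call $p$ \textit{premature} if it is a $U$-proof of $\tau(\num v)$ for some $v\notin T_p$.
The $\Sigma_1$ formula $\gamma(u)$ says that there is a premature proof and that the least one has conclusion $\tau(\num u)$.
Then $\tau$ is $\Gamma$.
Provably, $\gamma$ holds of at most one number, so $\PR_\tau$ and $\PR_\alpha$ are provably equivalent.

If there really were a premature proof, and the least one proved $\tau(\num v)$, then $\PA\vdash\gamma(\num v)$, and $U$ would be inconsistent.
So there is none, and $U\vdash\tau(\num n)$ implies $n\in T$.
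Conversely, let $n\in T_j$.
Then $\PA$ proves that every premature proof of $\tau(\num n)$ is less than $j$, and that no number less than $j$ is premature.
Hence $\PA\vdash\neg\gamma(\num n)$, and so $U\vdash\tau(\num n)$.
\end{proof}

\begin{prop}\label{Criterion}
Suppose that $\Act$ is regular and unbounded in $U$, and that $T\nvdash f^*(C)$ for all $C\notin L$.
Then some tuple of $\Sigma_2$ numerations of $T$ in $U$ uniformly realizes $L$ over $U$.
They can be taken $\Pi_1$ if there is a $\Pi_1$ formula $\rho$ satisfying the hypothesis of Lemma~\ref{Normalize} for every $\alpha_k$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{Normalize} to each $\alpha_k$ to obtain $\tau_k$.
In the $\Sigma_2$ case we take $\rho=\alpha_k$, using Lemma~\ref{Regular}.3.
By induction on $A$ and Fact~\ref{Basic}.1--2, we have $U\vdash f_{\vec\tau}(A)\leftrightarrow f(A)$ for all $f$.
The assertion follows from Lemma~\ref{Regular}.3 and the hypothesis on $f^*$.
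\end{proof}

\section{Numerations in Peano Arithmetic}\label{Sec_PA}

In this section, we finish the proof of Theorem~\ref{MainPA}.
We then show that for fusions, the numerations can instead be chosen to define $T$ in the standard model $\N$.
Let $L$ be a consistent r.e.\ L\"ob-diagonal logic.

Let $\mathbf 1_m$ be the state of length $m$ all of whose values are $1$.
It is vacuously $m$-consistent, and it is $m$-admissible by Lemma~\ref{Modalized}.2.
We may assume that $\PA$ proves this for all $m$.
Indeed, we let the enumeration $(A_j,g_j)$ test the property in Lemma~\ref{Modalized}.2, and output $(\bot\to\bot,\varnothing)$ whenever the test fails.
This does not change its actual values.

The following notion is a decidable substitute for ``$C\notin L$''.

\begin{defn}
A \textit{closed family} of length $m$ is a set $G$ of states of length $m$, together with a map $h$ assigning a matching type to each $s\in G$, such that $G$ contains every $m$-admissible state of length $m$ supported by $\{h(s)\mid s\in G\}$.
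A formula $C$ is \textit{$m$-refutable} if it fits $m$ and every closed family $(G,h)$ of length $m$ has a member $s$ with $h(s)(f^*(C))=0$.
\end{defn}

This relation is primitive recursive in $C$, $m$ and the G\"odel number of $\Act$.

\begin{lem}\label{Refutable}
If $C\notin L$ and $C$ fits $m$, then $C$ is $m$-refutable.
\end{lem}

\begin{proof}
Let $(G,h)$ be a closed family of length $m$.
Extend $h$ to all states of length $m$ by choosing matching types, and consider the canonical model of $L[E_h]^+$.
By Lemma~\ref{Solve}.2, every $s_w$ is $m$-admissible.
Let $D$ be $\bigvee_{s\in G}D_s$.
If $w\Vdash\Box D$, then $s_v\in G$ for all successors $v$ of $w$.
By Lemma~\ref{Solve}.1 and closedness, $s_w\in G$, that is, $w\Vdash D$.
Thus $\Box D\to D$ belongs to $L[E_h]^+$, and by L\"ob's rule so does $D$.
Hence $s_w\in G$ for all $w$.

Since $L$ is L\"ob-diagonal, $C\notin L[E_h]^+$.
So $C$ is false at some $w$, and $h(s_w)(f^*(C))=0$ by Lemma~\ref{Solve}.2.
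\end{proof}

Call a number $b$ \textit{critical} if there are $C,j,p\leq b$ such that $C$ is $b$-refutable and $p$ is a proof of $t_j\to f^*(C)$ in predicate logic.
This is again a primitive recursive condition.
Using the Fixed Point Lemma, we let $\Act$ express the following.
\begin{enumerate}
\item Suppose that there is a least critical number $b$, and that some pair $(s,b)$ with $|s|=b$ is challenged.
Then the only active pair is $(s,b)$ for the least such $s$.
\item Otherwise, the active pairs are the pairs $(\mathbf 1_m,m)$ for all $m$.
\end{enumerate}
The nonexistence of a critical number is $\Pi_1$.
Once $b$ is given, the quantifiers over states of length $b$ are bounded, and both being challenged and its negation are $\Sigma_2$.
Hence $\Act$ is $\Sigma_2$.
It is clearly regular.

\begin{lem}\label{NoCritical}
There is no critical number.
\end{lem}

\begin{proof}
Suppose that $b$ is the least critical number, witnessed by $C$ and $j$.
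Let $M$ be a model of $T$.
Then $b$ is also the least critical number in $M$.
No pair $(s,b)$ with $|s|=b$ is challenged in $M$, because the least one would be active, contrary to Lemma~\ref{Regular}.2.

Let $G$ be the set of states of length $b$ that are $b$-good in $M$.
For $s\in G$, we thus have $M\models\Con(t_{b+1}\land\Ag(\num s))$.
By (O1), choose a type $h(s)$ of length $b$ with
\[
M\models\Con\bigl(t_{b+1}\land\Ag(\num s)\land\widehat{h(s)}\bigr).
\]
By (O2), $h(s)$ matches $s$.
By (O3), every $b$-admissible state of length $b$ supported by these types is $b$-good in $M$.
So $(G,h)$ is a closed family.
Since $C$ is $b$-refutable, $h(s)(f^*(C))=0$ for some $s\in G$.
Then $t_{b+1}\land\neg f^*(C)$ is consistent.
But $j\leq b$ and $t_j$ proves $f^*(C)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainPA}]
It remains to prove $(1\Rightarrow2)$.
By Lemma~\ref{NoCritical}, for each $m$, $\PA$ proves that no number below $m$ is critical.
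Hence $\Act$ is unbounded in $\PA$.
If $T\vdash f^*(C)$ for some $C\notin L$, then by Lemma~\ref{Refutable} all sufficiently large numbers are critical, which is impossible.

Let $\rho(u)$ be the $\Pi_1$ formula saying that $u$ is a sentence, and that $u\in T_b$ for every $b$ that is the least critical number.
Then $\PA\vdash\rho(\num n)$ for all $n\in T$.
Also $\PA\vdash\forall u\,(\rho(u)\to\alpha_k(u))$, because $\alpha_k$ includes $T_b$ in case 1 of the definition of $\Act$, and includes all sentences in case 2.
Now Proposition~\ref{Criterion} applies.
\end{proof}

The numerations just obtained do not define $T$ in $\N$.
This is unavoidable for some logics, such as $\K+\Box\bot$.
For fusions it can be avoided.

\begin{prop}\label{Correct}
Let $L$ be a fusion of copies of $\K$ and $\GL$.
For every $T$, there are $\Sigma_2$ numerations of $T$ in $\PA$ that define $T$ in $\N$ and uniformly realize $L$ over $\PA$.
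\end{prop}

\begin{proof}
By Proposition~\ref{FusDiag}, the construction above applies to $L$.
Let $\xi$ be the false $\Sigma_1$ sentence saying that there is a critical number, and put
\[
\tau_k(u):\equiv(\xi\land\alpha_k(u))\lor(\neg\xi\land\exists y\,(u\in T_y)).
\]
This $\Sigma_2$ formula defines $T$ in $\N$, and $\PA\vdash\tau_k(\num n)$ for $n\in T$.
So it is a numeration of $T$ in $\PA$.
Since $\PA\vdash\xi\to\PR_{\tau_k}(\gn\xi)$, induction on $A$ gives
\begin{equation}\label{eq1}
\PA+\xi\vdash f_{\vec\tau}(A)\leftrightarrow f(A).
\end{equation}

For soundness, it suffices by the formalized L\"ob theorem to verify the L\"ob condition for each $k$ with $L_k=\GL$.
In $\PA+\xi$, it follows from (\ref{eq1}) and Lemma~\ref{Regular}.3, because $[k]q\to[k][k]q$ is in $L$.
For the other case, fix $\varphi$.
Let $\delta$ be the $\Sigma_1$ sentence saying that for some $y$, $t_y$ proves $\varphi$ and no number up to $y$ is critical.
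Then $\PA$ proves both $\neg\xi\land\PR_{\tau_k}(\gn\varphi)\to\delta$ and $\delta\to\PR_{\tau_k}(\gn\varphi)$.
By Fact~\ref{Basic}.1--3, the latter yields $\PA\vdash\delta\to\PR_{\tau_k}(\gn{\PR_{\tau_k}(\gn\varphi)})$.
So the L\"ob condition also holds in $\PA+\neg\xi$.

For completeness, suppose $T\vdash f^*_{\vec\tau}(C)$, and let $q_i$ be a variable not in $C$.
We have $T+\xi\vdash f^*(C)$ by (\ref{eq1}), and $\PA+\neg\xi\vdash f^*(q_i)$ by the definition of $\Act$.
Thus $T\vdash f^*(C\lor q_i)$, and so $C\lor q_i\in L$.
Substituting $\bot$ for $q_i$ gives $C\in L$.
\end{proof}

\section{Numerations of a theory in itself}\label{Sec_T}

In this section, we finish the proof of Theorem~\ref{MainT}.
Let $L$ be a consistent r.e.\ diagonal logic.
Now the states $\mathbf 1_m$ need not be admissible, so we must prove that good states exist.
L\"ob's rule is no longer available, and we replace it by an induction on levels.

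We describe a new formula $\Act$, working in $\PA$.
If $\neg\Con_T$ holds, let $b$ be the least number such that some $p\leq b$ is a proof of $\neg t_j$ in predicate logic for some $j\leq b$.
A \textit{candidate} is a challenged pair $(s,\ell)$ with $|s|\leq b$.
If $\Con_T$ holds, there are no candidates.
We order candidates first by level and then by the code of the state.

Let $\mathcal G$ be the set of states $s$ that are $|s|$-good.
It is a finitely branching $\Pi_1$ tree containing the empty state.
We order the immediate successors of a node by their codes, and the nodes of each length lexicographically.
Using the Fixed Point Lemma, we let $\Act$ express the following.
\begin{enumerate}
\item If there is a candidate, the only active pair is the least candidate.
\item If there is no candidate and $\mathcal G$ has finite height, the only active pair is $(s,|s|)$, where $s$ is the leftmost node of maximal length.
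\item If there is no candidate and $\mathcal G$ has infinite height, the active pairs are the pairs $(s,|s|)$ with $s$ on the leftmost infinite path of $\mathcal G$.
\end{enumerate}
In case 3, the condition on $s$ is that it is the leftmost node of its length having extensions in $\mathcal G$ of all greater lengths.
The usual proof of K\"onig's lemma shows in $\PA$ that there is one such node of each length, and that these nodes form a chain.
Hence $\Act$ is regular.

We check that $\Act$ is $\Sigma_2$.
Once $b$ is given, quantifiers over candidates are bounded.
So ``$(s,\ell)$ is the least candidate'' and ``there is no candidate'' are both $\Sigma_2$.
By collection, having extensions in $\mathcal G$ of all greater lengths is $\Pi_1$, and so is the existence of a node of a given length.
Thus the remaining conditions on $s$ in cases 2 and 3 are conjunctions of $\Pi_1$ and $\Sigma_1$ conditions.

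\begin{lem}\label{Flexible}
Let $M$ be a model of $T$.
\begin{enumerate}
\item No candidate in $M$ has standard level.
\item If $M\models\neg\Con_T$ and a standard state $s$ is $\ell$-good in $M$, then $M\models\Con(t_{\ell+1}\land\Ag(\num s))$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Otherwise the least candidate has standard level.
It is active and challenged, contrary to Lemma~\ref{Regular}.2.

2. Since $T$ is consistent, $b$ is nonstandard in $M$.
So if the conclusion failed, $(s,\ell)$ would be a candidate of standard level.
\end{proof}

\begin{lem}\label{Climb}
Let $M\models T+\neg\Con_T$, and let $C\notin L$ fit $m$.
Then some state of length $m$ is $m$-good in $M$, and $t_m$ does not prove $f^*(C)$.
\end{lem}

\begin{proof}
For a state $s$ of length $m$, let $\lambda(s)$ be the largest $\ell$ such that $s$ is $\ell$-good in $M$.
Put $\lambda(s)=-1$ if there is no such $\ell$.
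If $\lambda(s)\geq0$, use Lemma~\ref{Flexible}.2 and (O1) to choose a type $h(s)$ of length $m$ with
\[
M\models\Con\bigl(t_{\lambda(s)+1}\land\Ag(\num s)\land\widehat{h(s)}\bigr).
\]
If $\lambda(s)=-1$, choose $h(s)$ with $M\models\Con(t_0\land\widehat{h(s)})$.
This is possible because $M\models\Con(t_0)$ by Fact~\ref{Basic}.4.
In either case,
\begin{equation}\label{eq2}
M\models\Con\bigl(t_{\lambda(s)+1}\land\widehat{h(s)}\bigr).
\end{equation}
By (O2), $h(s)$ matches $s$ whenever $\lambda(s)\geq0$.

Since $L$ is diagonal, $C$ is false at some point $w_0$ of the canonical model of $L[E_h]$.
We show by induction on $\ell\leq m$ that $\lambda(s_w)\geq\ell$ for all points $w$ of this model.
Assume that $\lambda(s_v)\geq\ell-1$ for all $v$, which is trivial when $\ell=0$.
By (\ref{eq2}), $M\models\Con(t_\ell\land\widehat{\theta_v})$ for all $v$.
By Lemma~\ref{Solve}.1 and (O3), every $s_w$ is $\ell$-consistent in $M$.
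If $\ell=0$, every state is $\ell$-admissible.
If $\ell>0$, then $\theta_v$ matches $s_v$ for all $v$, so every $s_w$ is $\ell$-admissible by Lemma~\ref{Solve}.2.
This completes the induction.

In particular, $s_{w_0}$ is $m$-good in $M$, and $\theta_v$ matches $s_v$ for all $v$.
By Lemma~\ref{Solve}.2, $\theta_{w_0}(f^*(C))=0$.
By (\ref{eq2}), $t_m\land\neg f^*(C)$ is consistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainT}]
It remains to prove $(1\Rightarrow2)$.
Let $\nu_m$ be the $\Pi_1$ sentence saying that $\mathcal G$ has a node of length $m$.
Apply Lemma~\ref{Climb} to $C=\bot$ and a large length, and restrict the resulting state.
This shows that $\nu_m$ holds in every model of $T+\neg\Con_T$.
By Fact~\ref{Basic}.5, $T\vdash\nu_m$ for all $m$.

Let $M\models T$ and $m\in\omega$.
If $M$ has a candidate, its active pair has nonstandard level by Lemma~\ref{Flexible}.1.
Otherwise $\nu_m$ provides an active pair of level at least $m$.
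Hence $\Act$ is unbounded in $T$.

Finally, let $C\notin L$.
Since $T+\neg\Con_T$ has a model, Lemma~\ref{Climb} shows that $t_m$ does not prove $f^*(C)$ for any sufficiently large $m$.
So $T\nvdash f^*(C)$, and Proposition~\ref{Criterion} applies with $U=T$.
\end{proof}

\section{Applications}\label{Sec_App}

In this section, we apply the main theorems to the fusions, to the extensions of $\ILP$, and to $\KD$.
We begin with~\cite[Problem 6.1]{IKO}.

\begin{cor}\label{Fusions}
Let $T$ be any theory as above, and let $A$ be a bimodal formula.
\begin{enumerate}
\item $\GLK\vdash A$ if and only if $A\in\PL_{\vec\tau}(T)$ for all pairs $\vec\tau$ of numerations of $T$ in $\PA$ such that $\tau_0$ satisfies the L\"ob condition.
\item $\FGL\vdash A$ if and only if $A\in\PL_{\vec\tau}(T)$ for all pairs $\vec\tau$ of numerations of $T$ in $\PA$ both of which satisfy the L\"ob condition.
\end{enumerate}
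In each case a single such pair uniformly realizes the logic over $\PA$.
It can be chosen either to be $\Pi_1$, or to be $\Sigma_2$ and define $T$ in $\N$.
\end{cor}

\begin{proof}
Soundness follows from Fact~\ref{Basic} and the formalized L\"ob theorem.
The pairs are given by Proposition~\ref{FusDiag}, Theorem~\ref{MainPA} and Proposition~\ref{Correct}.
They satisfy the required L\"ob conditions because $\GL$ contains $\Box q\to\Box\Box q$.
\end{proof}

Here $\Pi_1$ cannot be replaced by $\Sigma_1$.
If $\tau_0$ is $\Sigma_1$, then $[0]q\to[1][0]q$ is in $\PL_{\vec\tau}(T)$ by Fact~\ref{Basic}.3, but it is in neither fusion.

Next we turn to the language of interpretability logic, whose modal operators are $\Box$ and $\rhd$.
Let $\chi$ be the translation into the bimodal language that commutes with the Boolean connectives and satisfies
\[
\chi(\Box A)=[0]\chi(A),\qquad\chi(A\rhd B)=[0]\bigl(\chi(A)\to\neg[1]\neg\chi(B)\bigr).
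\]
The arithmetical reading of $A$ in~\cite{IKO} is equivalent in $\PA$ to $f_{\vec\tau}(\chi(A))$.

\begin{fact}[{\cite[Proposition 4.13 and the remark after it]{IKO}}]\label{Embed}
$\ILP=\chi^{-1}(\GLK)=\chi^{-1}(\FGL)$.
\end{fact}

\begin{cor}\label{Interp}
For any set $\Lambda$ of formulas of interpretability logic, the following are equivalent:
\begin{enumerate}
\item For every $T$, there are a pair $\vec\tau$ of numerations of $T$ in $\PA$, with $\tau_0$ satisfying the L\"ob condition, and a computable $f^*$ such that for all $A$,
\[
A\in\Lambda\iff\PA\vdash f_{\vec\tau}(\chi(A))\text{ for all }f\iff T\vdash f^*_{\vec\tau}(\chi(A)).
\]
\item The same holds with $\Pi_1$ numerations.
\item $\Lambda=\chi^{-1}(L)$ for some consistent r.e.\ L\"ob-diagonal logic $L\supseteq\GLK$.
\end{enumerate}
\end{cor}

\begin{proof}
$(3\Rightarrow2)$ follows from Theorem~\ref{MainPA}, and $(2\Rightarrow1)$ is trivial.

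$(1\Rightarrow3)$: Take $T=\PA+\Rfn(\PA)$ and $L'=\PL_{\vec\tau}(T)$.
Then $\Lambda$ is r.e., $\Lambda=\chi^{-1}(L')$, and $L'\supseteq\GLK$.
By Proposition~\ref{Nec}, $L'$ is consistent and L\"ob-diagonal.
Let $L$ be the least L\"ob-diagonal logic containing $\GLK$ and $\chi(\Lambda)$.
It is generated from an r.e.\ set by effective finitary rules, so it is r.e.
Since $\chi(\Lambda)\subseteq L\subseteq L'$, we have $\Lambda=\chi^{-1}(L)$.
\end{proof}

By Fact~\ref{Embed}, the case $L=\FGL$ gives~\cite[Theorem 5.3]{IKO} with $\Pi_1$ in place of $\Sigma_2$, and both numerations then satisfy the L\"ob condition.

Lastly, we consider the question on $\KD$, which was raised in~\cite{Kur18b} and is recorded as open in~\cite[Section 1]{Kur20}.

\begin{cor}\label{KD}\leavevmode
\begin{enumerate}
\item An r.e.\ logic equals $\PL_{\vec\tau}(T)$ for some tuple of numerations of $T$ in $T$ if and only if it is consistent and diagonal. In that case $\Sigma_2$ numerations suffice.
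\item For every $T$, there is a $\Sigma_2$ numeration $\tau$ of $T$ in $T$ with $\PL_\tau(T)=\KD$. In particular, this holds for $T=\PA$.
\item If $T$ proves $\Rfn(\PA)$, then no numeration $\tau$ of $T$ in $\PA$ satisfies $\PL_\tau(T)\supseteq\KD$.
\end{enumerate}
\end{cor}

\begin{proof}
Clause 1 follows from Proposition~\ref{Nec} and Theorem~\ref{MainT}.
Clause 2 follows from clause 1 and Proposition~\ref{FusDiag}.
For clause 3, $\PL_\tau(T)$ is consistent and closed under L\"ob's rule by Proposition~\ref{Nec}, so it does not contain $\Box\bot\to\bot$.
\end{proof}

\section{Concluding remarks}

We have shown that for r.e.\ logics, the Fixed Point Lemma is the only obstruction to being the provability logic of numerations of $T$ in $T$ (Corollary~\ref{KD}).
For numerations in $\PA$ of arbitrary theories, the only further obstruction comes from L\"ob's rule (Theorem~\ref{MainPA}).
In particular, the uniform arithmetical completeness theorem of~\cite{IKO} holds for every r.e.\ logic of a nonempty class of frames whose relations have a conversely well-founded union (Proposition~\ref{Frames}).

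We have not treated $\Sigma_1$ numerations, nor the fixed point problem~\cite[Problem 6.2]{IKO}.
Our results also leave the following questions.

\begin{prob}
Can the numerations in Theorem~\ref{MainT} always be taken to be $\Pi_1$?
\end{prob}

\begin{prob}
Which logics are uniformly realized by numerations that define $T$ in $\N$?
\end{prob}

\end{document}
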